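\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rd}{\partial}
\newcommand{\nb}{\nabla}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\brk}[1]{\langle #1\rangle}
\newcommand{\nrm}[1]{\Vert #1\Vert}
\newcommand{\nnrm}[1]{{\vert\kern-0.25ex\vert\kern-0.25ex\vert #1
  \vert\kern-0.25ex\vert\kern-0.25ex\vert}}

\begin{document}
\title{Local well-posedness for the Vlasov--Riesz system\\ by a single energy estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short and self-contained proof of the theorem of Choi and Jeong on local
well-posedness of the Vlasov--Riesz system, with or without a Fokker--Planck term, for
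potentials $\Phi=\kappa(-\Delta)^{-\beta/2}\rho$ more singular than that of Manev. We multiply
the Sobolev weight by one explicit bounded factor. The energy estimate in the resulting
equivalent norm controls an extra half derivative of the density, so no averaging lemma has to
be invoked. Under the same assumptions on the data, the range of exponents grows from
$\frac34<\beta\le1$ to $\frac12\le\beta\le1$.
\end{abstract}

\section{Introduction}

This paper concerns the Cauchy problem for the \textit{Vlasov--Riesz} system
\begin{equation}\tag{VR}\label{eq:VR}
\left\{
\begin{aligned}
&\rd_t f+v\cdot\nb_x f+\nb\Phi\cdot\nb_v f=\sigma\nb_v\cdot(\nb_v f+vf),
\qquad (x,v)\in\R^d\times\R^d,\quad t>0,\\
&\Phi=\kappa\Lambda^{-\beta}\rho,\qquad \rho=\int f\,dv .
\end{aligned}
\right.
\end{equation}
The real-valued unknown $f(t,x,v)$ is a distribution of particles in phase space, and
$\Lambda=(-\Delta_x)^{1/2}$. The sign of $\kappa\in\R$ decides whether the particles attract or
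repel each other, and $\sigma\ge0$ measures friction and diffusion in velocity.

The choice $\beta=2$ gives the Coulomb interaction, for which we refer to \cite{Gla}. The choice
$\beta=1$ gives Manev's correction to Newtonian gravity \cite{BDIV}. For $\beta<1$ the force
$\nb\Phi$ is less regular than $\rho$, and the usual Sobolev energy estimate loses $1-\beta$
derivatives.

\subsection{Main Result}

\subsubsection{Local well-posedness}

Local classical solutions in the Manev case were constructed in \cite{IVDB}. Choi and Jeong
\cite[Theorem 1.1]{CJ} went beyond this case and reached $\beta>\frac34$. They regard the force
term as a source $\nb_v\cdot(f\nb\Phi)$ for free transport and apply a velocity averaging lemma
\cite{GLPS,DL}, which gains a quarter of a derivative on $\rho$. The same lemma is used in
\cite{JT} for the Vlasov--Poisson system at low regularity.

Chaub \cite{Cha} treated every $\beta>0$ on the torus when $\sigma=0$, by straightening the
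characteristics as in \cite{HR}. His result does not contain that of \cite{CJ}: the data have
more than $4+\frac d2+\lfloor\frac d2\rfloor$ derivatives, and the solution is obtained with one
derivative fewer.

We work in the spaces $H^{s,2N}_{x,v}$ of \cite{CJ}. With $\brk{v}^2=1+|v|^2$, their norm is
\[
\nrm{f}_{H^{s,2N}_{x,v}}^2=\nrm{\brk{v}^{2N}f}_{L^2}^2+\nrm{\brk{v}^{2N}\Lambda^s f}_{L^2}^2
+\nrm{\brk{v}^{2N}(1-\Delta_v)^{\frac s2}f}_{L^2}^2 .
\]
Solutions are understood in the sense of distributions. The following statement contains
\cite[Theorem 1.1]{CJ}, which is the case $\frac34<\beta\le1$.

\begin{theorem}\label{thm:lwp}
Let $\frac12\le\beta\le1$, $\kappa\in\R$ and $\sigma\ge0$. Let $s>\frac d2+1$ be real and let
$N>\frac d4$ be an integer. For every $f_0\in H^{s,2N}_{x,v}$ there is $T>0$ such that
\eqref{eq:VR} has exactly one solution $f\in L^\infty([0,T];H^{s,2N}_{x,v})$ with $f(0)=f_0$.
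This solution satisfies $\nb\Phi\in L^2([0,T];H^s(\R^d))$.

If $\sigma=0$ and $f_0\in H^s(\R^{2d})$ has compact support in $v$, then for some $T>0$ there is
exactly one solution in $L^\infty([0,T];H^s(\R^{2d}))$ with $f(0)=f_0$ and compact support in
$v$.
\end{theorem}

\begin{remark} We add some comments on the statement.
\begin{itemize}
\item The time $T$ depends on $f_0$ only through its $H^{s,2N}_{x,v}$ norm, and it is uniform
for bounded $\sigma$. Lemma \ref{lem:stab} also gives Lipschitz dependence on the data in the
norm $\nrm{\brk{v}^{2N}f}_{L^2}$, on bounded subsets of $H^{s,2N}_{x,v}$.
\item As in the uniqueness proof of \cite[Section 2.4]{CJ}, a solution has compact support in
$v$ if its velocity supports for $t\in[0,T]$ lie in one ball.
\item The norm is displayed in \cite{CJ} with $(-\Delta_v)^{s/2}$, but is estimated in
\cite[Section 2.3]{CJ} with $(1-\Delta_v)^{s/2}$. We follow the latter. The two versions are
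equivalent if $s$ is an even integer or $2N<s+\frac d2$, because the symbol $|\mu|^s$ then lies
locally in the algebra $H^{2N}(\R^d)$. In all other cases the homogeneous version is infinite
even for a Gaussian.
\item The blow-up results of \cite{CJ} rest on a separate virial argument and are not revisited
here.
\end{itemize}
\end{remark}

\subsubsection{Method of proof}

Let $\zeta=(\xi,\mu)$ be the Fourier variable dual to $(x,v)$. We run the standard $H^s$ energy
estimate for $\brk{v}^{2N}f$, with the weight $\brk{\zeta}^s$ replaced by
\[
\brk{\zeta}^s e^{q},\qquad q=\frac{\xi\cdot\mu}{\brk{\zeta}\brk{\mu}} .
\]
Since $|q|\le1$, the two norms are equivalent. Free transport moves $\mu$ in the direction
$-\xi$, along which $q$ decreases. This produces a dissipation term that controls
$\nrm{\rho}_{H^{s+1/2}}^2$, and hence $\nrm{\nb\Phi}_{H^s}^2$. The estimate then closes as an
ordinary differential inequality. The same estimate at the level of $L^2$ gives convergence of
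approximate solutions and uniqueness.

The idea of obtaining velocity averaging from a multiplier is not ours. Jabin, Lin and Tadmor
\cite{JLT} use the symbol $\frac{\xi}{|\xi|}\cdot\frac{\mu}{\brk{\mu}}$ to gain half a derivative
for free transport with an $L^2$ source; see also Ars\'enio and Lerner \cite{AL}. Berthelin and
Junca \cite{BJ} observed that a smooth force is better kept in the transport operator than
treated as a source. Placing a bounded monotone symbol in an exponential weight is the device of
Doi \cite{Doi} for Schr\"odinger equations, and of Alinhac's ghost weight \cite{Ali}.

What we add is the denominator $\brk{\zeta}$ in place of $|\xi|$. The commutator of the symbol of
\cite{JLT} with $\nb\Phi\cdot\nb_v$ has size $|\mu|/|\xi|$, which is unbounded. Our symbol
satisfies $|\nb_\xi q|\le2\brk{\zeta}^{-1}$, so $\brk{\zeta}^se^q$ obeys the same commutator
estimate as $\brk{\zeta}^s$. The multiplier can therefore be built into the nonlinear energy.

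Several parts of the proof in \cite{CJ} then become unnecessary: the averaging lemma and the
dependence of its constant on the support, the dyadic decomposition in $v$, the interpolation and
bootstrap on space-time norms of $\rho$, and the separate a priori estimates for $\sigma=0$ and
$\sigma>0$. Beyond elementary Fourier analysis, we use only the contraction principle and
Gr\"onwall's inequality.

\section{Local well-posedness}

In Section \ref{subsec:prelim} we absorb the velocity weight into the unknown. Section
\ref{subsec:avg} introduces the modified energy, and Section \ref{subsec:apriori} estimates the
nonlinear term. Theorem \ref{thm:lwp} is proved in Section \ref{subsec:eandu}.

We fix $m=2N>\frac d2$. The Fourier transform is unitary, and $C$ denotes constants that depend
only on $d,s,N,\kappa$, the indices of the norms involved, and an upper bound for $\sigma$.
Norms of functions of $(x,v)$ are taken over $\R^{2d}$, and norms of functions of $x$ over
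$\R^d$.

\subsection{Reformulation}\label{subsec:prelim}

Functions in $C_b^\infty$, that is, smooth functions that are bounded together with all their
derivatives, act boundedly on every $H^r$ by multiplication. We first note that
\begin{equation}\label{eq:equiv}
\nrm{f}_{H^{s,2N}_{x,v}}\simeq\nrm{\brk{v}^mf}_{H^s}.
\end{equation}
Indeed, $\Lambda^s$ commutes with the weight, and
\[
\nrm{\brk{v}^m(1-\Delta_v)^{\frac s2}f}_{L^2}
\simeq\sum_{|\alpha|\le m}\nrm{\rd_\mu^\alpha(\brk{\mu}^s\wh f)}_{L^2}
\simeq\sum_{|\alpha|\le m}\nrm{\brk{\mu}^s\rd_\mu^\alpha\wh f}_{L^2}
\simeq\nrm{(1-\Delta_v)^{\frac s2}(\brk{v}^mf)}_{L^2}.
\]
The middle step is the Leibniz rule with
$|\rd^\alpha\brk{\mu}^{\pm s}|\le C\brk{\mu}^{\pm s}$. The last step holds because $\brk{v}^m$ is
a polynomial of degree $m$ and $v^\alpha\brk{v}^{-m}\in C_b^\infty$ for $|\alpha|\le m$.

Write $f=wg$ with $w=\brk{v}^{-m}$. Then $\nb_vf=w(\nb_v-b)g$, where $b=mv\brk{v}^{-2}$. Both $b$
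and $c:=|b|^2-b\cdot v-\nb_v\cdot b$ belong to $C_b^\infty$. The system \eqref{eq:VR} is
equivalent to
\begin{equation}\label{eq:g}
\rd_tg+\calL g=Q(g),\qquad Q(g):=B(u[g],g),
\end{equation}
where
\begin{gather*}
\calL g=v\cdot\nb_xg-\sigma\nb_v\cdot(\nb_vg+vg),\qquad
u[g]=\kappa\nb\Lambda^{-\beta}\int wg\,dv,\\
B(u,g)=-u\cdot(\nb_v-b)g+\sigma(cg-2b\cdot\nb_vg).
\end{gather*}
By \eqref{eq:equiv}, our task is to solve \eqref{eq:g} in the unweighted space $H^s$.

All products will be estimated by Young's inequality. Let $\gamma>\frac d2$, so that
$\brk{\xi}^{-\gamma}\in L^2(\R^d)$, and let $*$ denote convolution in $\xi$ alone. For $a=a(\xi)$
and $G=G(\xi,\mu)$, the inclusion $L^1*L^2\subset L^2$ at fixed $\mu$ gives
\begin{equation}\label{eq:young}
\nrm{a*G}_{L^2}\le C\min\big\{\nrm{\brk{\xi}^\gamma a}_{L^2}\nrm{G}_{L^2},\
\nrm{a}_{L^2}\nrm{\brk{\xi}^\gamma G}_{L^2}\big\}.
\end{equation}
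Since $\brk{(\xi,\mu)}\le\brk{(\eta,\mu)}+|\xi-\eta|$, it follows for $u=u(x)$ and $h=h(x,v)$
that
\begin{equation}\label{eq:prod}
\nrm{uh}_{L^2}\le C\min\big\{\nrm{u}_{H^\gamma}\nrm{h}_{L^2},\
\nrm{u}_{L^2}\nrm{h}_{H^\gamma}\big\},\qquad
\nrm{uh}_{H^\gamma}\le C\nrm{u}_{H^\gamma}\nrm{h}_{H^\gamma}.
\end{equation}

\subsection{Averaging through the energy}\label{subsec:avg}

For $r\ge0$ let
\[
A_r(\zeta)=\brk{\zeta}^re^{q(\zeta)},\qquad q(\zeta)=\frac{\xi\cdot\mu}{\brk{\zeta}\brk{\mu}} .
\]
We also write $A_r$ for the corresponding Fourier multiplier. Its symbol is real and even, so it
preserves real functions. Define
\[
(g,h)_r=\iint A_rg\,A_rh\,dxdv,\qquad \nnrm{h}_r^2=(h,h)_r,\qquad
D_r(h)=\int\Big(\frac{\brk{\zeta}}{\brk{\mu}^3}+\sigma|\mu|^2\Big)|A_r\wh h|^2\,d\zeta .
\]
Since $|q|\le1$, we have $\nnrm{h}_r\simeq\nrm{h}_{H^r}$. The first lemma collects the properties
of the weight, and shows that $D_r$ controls the force.

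\begin{lemma}\label{lem:weight}
For $r\ge0$ we have
\begin{equation}\label{eq:symbol}
|\nb_\xi\log A_r|\le\frac{r+2}{\brk{\zeta}},\qquad
|\mu\cdot\nb_\mu\log A_r|\le r+2,\qquad
\xi\cdot\nb_\mu\log A_r\ge\frac{\brk{\zeta}}{\brk{\mu}^3}-(r+2),
\end{equation}
and
\begin{equation}\label{eq:force}
\nrm{u[h]}_{H^r}\le C\min\big\{D_r(h)^{\frac12},\ \nrm{h}_{H^{r+1}}\big\}.
\end{equation}
\end{lemma}

\begin{proof}
Differentiating $\log A_r=r\log\brk{\zeta}+q$ gives
\[
\nb_\xi\log A_r=\frac{\mu}{\brk{\zeta}\brk{\mu}}+(r-q)\frac{\xi}{\brk{\zeta}^2},\qquad
\nb_\mu\log A_r=\frac{\xi}{\brk{\zeta}\brk{\mu}}-\frac{q\mu}{\brk{\mu}^2}
+(r-q)\frac{\mu}{\brk{\zeta}^2}.
\]
The first two bounds in \eqref{eq:symbol} follow from $|q|\le1$. For the third,
\[
\xi\cdot\nb_\mu\log A_r
=\frac{|\xi|^2\brk{\mu}^2-(\xi\cdot\mu)^2}{\brk{\zeta}\brk{\mu}^3}
+(r-q)\frac{\xi\cdot\mu}{\brk{\zeta}^2}
\ge\frac{|\xi|^2}{\brk{\zeta}\brk{\mu}^3}-(r+1),
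\]
and it remains to insert $|\xi|^2=\brk{\zeta}^2-\brk{\mu}^2$.

Next, $m>\frac d2$ implies $w\in H^2(\R^d)$. By Plancherel's theorem in $v$ and the
Cauchy--Schwarz inequality, $\rho=\int wh\,dv$ satisfies
\[
|\wh\rho(\xi)|^2=\Big|\int\wh h(\xi,\mu)\,\overline{\wh w(\mu)}\,d\mu\Big|^2
\le\nrm{w}_{H^{3/2}}^2\int\frac{|\wh h(\xi,\mu)|^2}{\brk{\mu}^3}\,d\mu .
\]
Since $\frac12\le\beta\le1$, we have $|\xi|^{1-\beta}\le\brk{\xi}^{1/2}$. Hence
$\nrm{u[h]}_{H^r}^2\le C\int\brk{\xi}^{2r+1}\brk{\mu}^{-3}|\wh h|^2\,d\zeta$, which proves
\eqref{eq:force}.
\end{proof}

The next lemma is the energy estimate. It requires no extra smoothness or decay of the solution.

\begin{lemma}\label{lem:energy}
Let $r\ge0$, $h_0\in H^r$ and $F\in L^1([0,T];H^r)$. The problem
\[
\rd_th+\calL h=F,\qquad h(0)=h_0
\]
has exactly one solution in $L^\infty([0,T];L^2)$. It belongs to $C([0,T];H^r)$, the function
$\nnrm{h}_r^2$ is absolutely continuous, and for almost every $t$,
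\begin{equation}\label{eq:energy}
\frac12\frac{d}{dt}\nnrm{h}_r^2+D_r(h)\le C\nnrm{h}_r^2+(F,h)_r .
\end{equation}
In particular,
$\sup_{[0,T]}\nnrm{h}_r\le e^{CT}\big(\nnrm{h_0}_r+\int_0^T\nnrm{F}_r\,dt\big)$.
\end{lemma}

\begin{proof}
In Fourier variables the equation is of first order:
\[
\rd_t\wh h+(\sigma\mu-\xi)\cdot\nb_\mu\wh h+\sigma|\mu|^2\wh h=\wh F .
\]
Let $Z_t$ be the flow of $\dot\xi=0$, $\dot\mu=\sigma\mu-\xi$. It is linear, with determinant
$e^{\sigma dt}$. Put
\[
G(t,\zeta)=e^{\sigma dt/2}(A_r\wh h)(t,Z_t\zeta),\qquad
S(t,\zeta)=e^{\sigma dt/2}(A_r\wh F)(t,Z_t\zeta),
\]
so that $\nrm{G}_{L^2}=\nnrm{h}_r$ and $\nrm{S}_{L^2}=\nnrm{F}_r$. The equation is equivalent to
the following scalar ODE for almost every $\zeta$:
\[
\rd_tG+V(Z_t\zeta)\,G=S,\qquad
V=\sigma|\mu|^2+(\xi-\sigma\mu)\cdot\nb_\mu\log A_r-\frac{\sigma d}{2}.
\]
The function $V$ is smooth, and \eqref{eq:symbol} gives
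\begin{equation}\label{eq:V}
V\ge\frac{\brk{\zeta}}{\brk{\mu}^3}+\sigma|\mu|^2-C .
\end{equation}
The unique solution of the ODE is given by Duhamel's formula. As $V$ is bounded below, dominated
convergence shows that $G\in C([0,T];L^2)$, and therefore $h\in C([0,T];H^r)$.

Now integrate $\frac12\rd_t|G|^2+V(Z_t\zeta)|G|^2=\operatorname{Re}(S\overline G)$ first in time
and then in $\zeta$. Tonelli's theorem applies because $V$ is bounded below. We obtain
\[
\frac12\nnrm{h(t)}_r^2+\int_0^t\!\!\int V|A_r\wh h|^2\,d\zeta\,d\tau
=\frac12\nnrm{h_0}_r^2+\int_0^t(F,h)_r\,d\tau .
\]
Together with \eqref{eq:V}, this yields \eqref{eq:energy}. The last assertion follows by
Gr\"onwall's inequality.
\end{proof}

\subsection{A priori estimates}\label{subsec:apriori}

We now check that the factor $e^q$ is harmless in the nonlinear term. The argument is the
classical commutator estimate, which is used for the unmodified weight in
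\cite[Section 2.2]{CJ}.

\begin{lemma}\label{lem:nonlin}
Let $r\in\{0,s\}$. For a real vector field $u\in H^s(\R^d)$ and $h\in H^{r+1}$,
\[
(B(u,h),h)_r\le\frac14D_r(h)+C(1+\nrm{u}_{H^s})\nnrm{h}_r^2 .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:prod}, $|(u\cdot b\,h,h)_r|\le C\nrm{u}_{H^s}\nnrm{h}_r^2$. Since
$\sigma\nnrm{\nb_vh}_r^2\le D_r(h)$, we also have
\[
\sigma|(ch-2b\cdot\nb_vh,h)_r|\le C\sigma\big(\nnrm{h}_r+\nnrm{\nb_vh}_r\big)\nnrm{h}_r
\le\frac14D_r(h)+C\nnrm{h}_r^2 .
\]
It remains to estimate $(u\cdot\nb_vh,h)_r$. As $u$ is bounded and independent of $v$, and
$A_rh\in H^1$, we have $\iint(u\cdot\nb_vA_rh)A_rh\,dxdv=0$. It thus suffices to prove
\begin{equation}\label{eq:comm}
\nrm{A_r(u\cdot\nb_vh)-u\cdot\nb_vA_rh}_{L^2}\le C\nrm{u}_{H^s}\nrm{h}_{H^r}.
\end{equation}
The Fourier transform of this commutator is bounded by
\[
C\int|\mu|\,|A_r(\xi,\mu)-A_r(\eta,\mu)|\,|\wh u(\xi-\eta)|\,|\wh h(\eta,\mu)|\,d\eta .
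\]
By \eqref{eq:symbol}, $|\nb_\xi A_r|\le C\brk{\zeta}^{r-1}$. The mean value theorem gives
\[
|\mu|\,|A_r(\xi,\mu)-A_r(\eta,\mu)|\le
\begin{cases}
C|\xi-\eta|, & r=0,\\
C|\xi-\eta|\,\brk{(\eta,\mu)}^s+C|\xi-\eta|^s|\mu|, & r=s.
\end{cases}
\]
We apply \eqref{eq:young} with $\gamma=s-1>\frac d2$. The terms with the factor $|\xi-\eta|$ are
covered by its first bound, with $a=|\xi||\wh u|$ and $G=\brk{\zeta}^r|\wh h|$. The remaining
term is covered by its second bound, with $a=|\xi|^s|\wh u|$ and $G=|\mu||\wh h|$, because
$\brk{\xi}^{s-1}|\mu|\le\brk{\zeta}^s$. This proves \eqref{eq:comm}.
\end{proof}

We record some further bounds on $Q$. With $h=g-\bar g$,
\begin{equation}\label{eq:diff}
Q(g)-Q(\bar g)=B(u[g],h)-u[h]\cdot(\nb_v-b)\bar g,\qquad
\nrm{u[h]\cdot(\nb_v-b)\bar g}_{L^2}\le C\nrm{u[h]}_{L^2}\nrm{\bar g}_{H^s},
\end{equation}
where the inequality is \eqref{eq:prod} with $\gamma=s-1$. By \eqref{eq:force},
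$\nrm{u[g]}_{H^{s-1}}\le C\nrm{g}_{H^s}$ and $\nrm{u[h]}_{L^2}\le C\nrm{h}_{H^1}$. Using
\eqref{eq:prod} with $\gamma=s-1$ again, we find that if
$\nrm{g}_{H^s},\nrm{\bar g}_{H^s}\le M$, then
\begin{equation}\label{eq:Q}
\nrm{Q(g)}_{H^{s-1}}\le C_M,\qquad
\nrm{Q(g)-Q(\bar g)}_{L^2}\le C_M\nrm{g-\bar g}_{H^1}.
\end{equation}

The following stability estimate will give both existence and uniqueness.

\begin{lemma}\label{lem:stab}
Let $g,\bar g\in L^\infty([0,T];H^s)$ solve
\[
\rd_tg+\calL g=Q(g)+E,\qquad \rd_t\bar g+\calL\bar g=Q(\bar g)+\bar E,
\]
where $E,\bar E\in L^2([0,T];L^2)$. If
$\nrm{u[g]}_{L^2([0,T];H^s)}+\nrm{\bar g}_{L^\infty([0,T];H^s)}\le M$, then
\[
\sup_{[0,T]}\nrm{g-\bar g}_{L^2}
\le C_{M,T}\big(\nrm{g(0)-\bar g(0)}_{L^2}+\nrm{E-\bar E}_{L^2([0,T];L^2)}\big).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:Q}, Lemma \ref{lem:energy} applies to $h=g-\bar g$ with $r=0$. We split
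$Q(g)-Q(\bar g)$ as in \eqref{eq:diff}, and use Lemma \ref{lem:nonlin} and
$\nrm{u[h]}_{L^2}\le CD_0(h)^{1/2}$. This gives
\[
\frac12\frac{d}{dt}\nnrm{h}_0^2+\frac34D_0(h)
\le C(1+\nrm{u[g]}_{H^s})\nnrm{h}_0^2
+C\big(MD_0(h)^{\frac12}+\nrm{E-\bar E}_{L^2}\big)\nnrm{h}_0 .
\]
After absorbing $D_0(h)$ into the left side,
\[
\frac{d}{dt}\nnrm{h}_0^2\le C\big(1+M^2+\nrm{u[g]}_{H^s}\big)\nnrm{h}_0^2
+\nrm{E-\bar E}_{L^2}^2 ,
\]
and Gr\"onwall's inequality concludes the proof.
\end{proof}

\subsection{Existence and uniqueness}\label{subsec:eandu}

\begin{proof}[Proof of Theorem \ref{thm:lwp}]
Let $g_0=\brk{v}^mf_0\in H^s$.

\medskip
\noindent\textbf{Step I: Uniform bound for approximate solutions}. We use Friedrichs' method. Let
$P_n$ be the Fourier projection onto $\{|\zeta|\le n\}$, and consider
\begin{equation}\label{eq:gn}
\rd_tg_n+\calL g_n=P_nQ(P_ng_n),\qquad g_n(0)=g_0 .
\end{equation}
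Since $P_n$ maps $L^2$ into $H^s$, \eqref{eq:Q} shows that the right side is Lipschitz on bounded
subsets of $H^s$. By Lemma \ref{lem:energy} and the contraction principle, \eqref{eq:gn} has a
solution that is continuous in $H^s$ and exists as long as its $H^s$ norm stays bounded.

The projection $P_n$ is symmetric for $(\cdot,\cdot)_s$ and increases neither $\nnrm{\cdot}_s$
nor $D_s$. Lemma \ref{lem:nonlin} and \eqref{eq:force}, applied to $P_ng_n\in H^{s+1}$, therefore
give
\[
(P_nQ(P_ng_n),g_n)_s\le\frac14D_s(g_n)+C\big(1+D_s(g_n)^{\frac12}\big)\nnrm{g_n}_s^2
\le\frac12D_s(g_n)+C\big(1+\nnrm{g_n}_s^2\big)^2 .
\]
By \eqref{eq:energy}, the function $Y=1+\nnrm{g_n}_s^2$ satisfies
\[
Y'+D_s(g_n)\le C_*Y^2,
\]
with $C_*$ independent of $n$. Put $Y_0=1+\nnrm{g_0}_s^2$ and $T=(2C_*Y_0)^{-1}$. Then every
$g_n$ exists on $[0,T]$, with $Y\le2Y_0$ and $\int_0^TD_s(g_n)\,dt\le3Y_0$. In view of
\eqref{eq:force}, there is $M$ depending only on $Y_0$ and the parameters such that
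\begin{equation}\label{eq:unif}
\nrm{g_n}_{L^\infty([0,T];H^s)}+\nrm{u[g_n]}_{L^2([0,T];H^s)}\le M\qquad\text{for all }n .
\end{equation}

\medskip
\noindent\textbf{Step II: Convergence and uniqueness}. The function $g_n$ solves \eqref{eq:g} up
to the error
\[
E_n=(P_n-1)Q(P_ng_n)+\big(Q(P_ng_n)-Q(g_n)\big).
\]
The two bounds in \eqref{eq:Q}, one for each term, give $\nrm{E_n}_{L^2}\le C_Mn^{1-s}$. By Lemma
\ref{lem:stab} and \eqref{eq:unif}, $(g_n)$ is a Cauchy sequence in $C([0,T];L^2)$. Being bounded
in $H^s$ with $s>1$, it converges in $C([0,T];H^1)$. The limit $g$ inherits the bounds
\eqref{eq:unif} by Fatou's lemma, and $Q(g_n)\to Q(g)$ in $C([0,T];L^2)$ by \eqref{eq:Q}. Thus
$g$ solves \eqref{eq:g} with $g(0)=g_0$.

Let $\bar g\in L^\infty([0,T];H^s)$ be any solution with the same initial value. Lemma
\ref{lem:stab} requires the improved bound on the force only for $g$, so it applies with
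$E=\bar E=0$ and gives $\bar g=g$. By \eqref{eq:equiv}, $f=wg$ is the solution asserted in the
first part of the theorem.

\medskip
\noindent\textbf{Step III: Compact support}. Let $\sigma=0$, and let $f_0\in H^s$ vanish for
$|v|>R_0$. Then $f_0\in H^{s,2N}_{x,v}$ for any $N$. Fix an integer $N>\frac d4$, and let $f$ be
the solution just constructed. Its force $u=\nb\Phi$ belongs to $L^\infty([0,T];H^{s-1})$, so
$U=\nrm{u}_{L^\infty_{t,x}}$ is finite. Since $m\ge2$, the terms $v\cdot\nb_xf$ and
$u\cdot\nb_vf$, and hence $\rd_tf$, belong to $L^\infty([0,T];L^2)$. We may therefore multiply
\eqref{eq:VR} by $\phi f$, where $\phi=\min\{1,(|v|-R_0-Ut)_+\}$, and integrate by parts:
\[
\frac{d}{dt}\iint\phi f^2\,dxdv=\iint(\rd_t\phi+u\cdot\nb_v\phi)f^2\,dxdv\le0 .
\]
As $\iint\phi f^2\,dxdv$ vanishes at $t=0$, we get $f(t)=0$ for $|v|>R_0+Ut$. Conversely, a
solution in $L^\infty([0,T];H^s)$ with compact support in $v$ belongs to
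$L^\infty([0,T];H^{s,2N}_{x,v})$, so it equals $f$ by Step II.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ali} S.~Alinhac, The null condition for quasilinear wave equations in two space
dimensions I, \emph{Invent. Math.} 145 (2001), 597--618.

\bibitem{AL} D.~Ars\'enio and N.~Lerner, An energy method for averaging lemmas, \emph{Pure Appl.
Anal.} 3 (2021), 319--362.

\bibitem{BJ} F.~Berthelin and S.~Junca, Averaging lemmas with a force term in the transport
equation, arXiv:0811.4553.

\bibitem{BDIV} A.~V.~Bobylev, P.~Dukes, R.~Illner and H.~D.~Victory, Jr., On Vlasov--Manev
equations. I, \emph{J. Stat. Phys.} 88 (1997), 885--911.

\bibitem{Cha} T.~Chaub, Local well-posedness for a class of singular Vlasov equations,
arXiv:2202.07287.

\bibitem{CJ} Y.-P.~Choi and I.-J.~Jeong, Well-posedness and singularity formation for
Vlasov--Riesz system, arXiv:2201.12988.

\bibitem{DL} R.~J.~DiPerna and P.-L.~Lions, Global weak solutions of Vlasov--Maxwell systems,
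\emph{Comm. Pure Appl. Math.} 42 (1989), 729--757.

\bibitem{Doi} S.~Doi, On the Cauchy problem for Schr\"odinger type equations and the regularity
of solutions, \emph{J. Math. Kyoto Univ.} 34 (1994), 319--328.

\bibitem{Gla} R.~T.~Glassey, \emph{The Cauchy Problem in Kinetic Theory}, SIAM, Philadelphia,
1996.

\bibitem{GLPS} F.~Golse, P.-L.~Lions, B.~Perthame and R.~Sentis, Regularity of the moments of the
solution of a transport equation, \emph{J. Funct. Anal.} 76 (1988), 110--125.

\bibitem{HR} D.~Han-Kwan and F.~Rousset, Quasineutral limit for Vlasov--Poisson with Penrose
stable data, arXiv:1508.07600.

\bibitem{IVDB} R.~Illner, H.~D.~Victory, Jr., P.~Dukes and A.~V.~Bobylev, On Vlasov--Manev
equations. II: Local existence and uniqueness, \emph{J. Stat. Phys.} 91 (1998), 625--654.

\bibitem{JLT} P.-E.~Jabin, H.-Y.~Lin and E.~Tadmor, Commutator method for averaging lemmas,
arXiv:2003.05047.

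\bibitem{JT} I.-J.~Jeong and S.~Tae, Low regularity Sobolev well-posedness for Vlasov--Poisson,
arXiv:2510.02112.

\end{thebibliography}
\end{document}
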